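\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{conjecture}[subsection]{Conjecture}
\numberwithin{equation}{subsection}

\newcommand{\lra}{\longrightarrow}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\edim}{\operatorname{embdim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Optimal bounds for the Huneke--Wiegand problem]
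{Optimal bounds for the Huneke--Wiegand problem\\ in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D07, 13C14, 13H15}
\keywords{complete intersection, multiplicity, rigid module, tensor product, torsion}

\begin{abstract}
Let $R$ be a one-dimensional local ring and $I$ a nonprincipal reflexive ideal, containing a regular element, with $I\otimes_RI^*$ torsionfree. We prove that $R$ has multiplicity at least $12$, and that $12$ is attained. The multiplicity is at least $15$ when $R$ is Gorenstein. We also prove the Huneke--Wiegand conjecture, for modules of every rank, over a class of complete intersections of unbounded codimension.
\end{abstract}

\maketitle

\section{Introduction}

Write $M^*=\Hom_R(M,R)$. Huneke and Wiegand \cite{HW} made the following conjecture, and proved it for hypersurfaces.

\begin{conjecture}
\label{conj:HW}
Over a one-dimensional Gorenstein local domain $R$, a finitely generated module $M$ is free whenever $M\otimes_RM^*$ is torsionfree.
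\end{conjecture}

The conjecture was recently disproved by Pham \cite{Pham} and by Christensen, Gerko and Iyengar \cite{CGI}. The counterexample in \cite{CGI} is an ideal in a ring of multiplicity $24$. It is therefore natural to ask how small a counterexample can be, and whether the conjecture survives for complete intersections.

Let $e(R)$ denote the multiplicity of $R$ and $\nu_R(M)$ the minimal number of generators of $M$. An ideal is \emph{regular} if it contains a regular element. Extending work of Goto, Takahashi, Taniguchi and Truong \cite{GTTT}, Huneke, Iyengar and Wiegand \cite[Theorem 1.3]{HIW} studied reflexive regular ideals $I$ with $I\otimes_RI^*$ torsionfree, over arbitrary one-dimensional local rings. They showed that $I$ is principal if $I$ and $I^*$ are both two-generated, if $e(R)\le8$, or if $R$ is Gorenstein of minimal multiplicity. For complete intersections they covered $e(R)\le10$, smoothable ideals, and the case where $\edim R\le3$ and $R/I$ is Gorenstein. Since then, Garc\'ia-S\'anchez, Jafari and Ojeda \cite{GJO} have treated monomial ideals in Gorenstein numerical semigroup rings of multiplicity $9$, and \cite{CGI} settles all ideals in equicharacteristic Gorenstein domains with $\edim R\le3$. Our first result is as follows.

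\begin{theorem}
\label{thm:main}
Let $(R,\fm,k)$ be a one-dimensional local ring, and $I$ a reflexive regular ideal with $I\otimes_RI^*$ torsionfree. Any one of the conditions below forces $I$ to be principal:
\begin{enumerate}[\quad\rm(1)]
\item $\nu_R(I)\,\nu_R(I^*)\le7$;
\item $e(R)\le11$;
\item $R$ is Gorenstein, and $e(R)\le14$ or $e(R)\le\edim R+6$;
\item $R$ is a complete intersection, $\chr k\ne2$, and $e(R)\le15$;
\item $R$ is a complete intersection, $\chr k\ne2$, $\edim R\le4$, and either $I$ is two-generated or $R/I$ is Gorenstein.
\end{enumerate}
The bounds in {\rm(1)} and {\rm(2)} are optimal, even for domains. If $I$ is not assumed reflexive, the optimal bound in {\rm(2)} is $7$.
\end{theorem}

Parts (1) and (2) are proved in Theorem~\ref{thm:general}, and part (3) in Corollary~\ref{cor:gor}. Parts (4) and (5) are Corollary~\ref{cor:ci} and Theorem~\ref{thm:four}. Optimality is shown by Examples~\ref{eg:12}, \ref{eg:24} and \ref{eg:8}.

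Our second result concerns modules of any rank. Call a monic polynomial over a local ring \emph{distinguished} if its other coefficients lie in the maximal ideal.

\begin{theorem}
\label{thm:modules}
Let $R_0$ be a discrete valuation ring or, more generally, a local ring with a regular element $x$ such that
\[
R_0/xR_0\cong k[y_1,\dots,y_c]/(y_1^{d_1},\dots,y_c^{d_c})
\]
for some field $k$. For $1\le i\le n$ let $R_i=R_{i-1}[y]/(p_i)$, with $p_i$ distinguished, and set $R=R_n$. If a finitely generated $R$-module $M$ has rank and $M\otimes_RM^*$ is torsionfree, then $M$ is free.
\end{theorem}

These rings are complete intersections. They include the rings of all free numerical semigroups, and in particular all Gorenstein rings $k[[t^a,t^b,t^c]]$. Earlier results in unbounded codimension restrict the module. For instance, Celikbas \cite[Proposition 4.17]{Cel} assumes bounded Betti numbers, and Garc\'ia-S\'anchez and Leamer \cite{GL} treat two-generated monomial ideals.

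Two questions are not settled here. The rings in our examples are not Gorenstein, and for the least multiplicity of a Gorenstein ring with a nonprincipal rigid regular ideal we know only that it lies between $15$ and $24$. We also do not decide Conjecture~\ref{conj:HW} for arbitrary complete intersections.

Section~\ref{sec:examples} contains preliminaries and the examples. The bounds for arbitrary rings are in Section~\ref{sec:small}, and those for Gorenstein rings in Section~\ref{sec:gor}. Section~\ref{sec:four} treats embedding dimension four, and Section~\ref{sec:modules} proves Theorem~\ref{thm:modules}.

\section{Reductions and examples}
\label{sec:examples}

Rings are noetherian and modules are finitely generated. Unless stated otherwise, $(R,\fm,k)$ is local of dimension one, with total ring of fractions $K$. Length is denoted $\lambda$. A module $M$ has \emph{rank} $r$ if $K\otimes_RM\cong K^r$. If $R$ is Cohen--Macaulay, $M$ is torsionfree of rank $r$, and $x\in\fm$ is regular, then
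\[
\lambda(M/xM)=r\,\lambda(R/xR)\qquad\text{and}\qquad \nu_R(M)\le r\,e(R);
\]
see \cite[\S4.7]{BH} and \cite[Lemma 1.6]{HW}.

A module $M$ is \emph{rigid} if $\Ext^1_R(M,M)=0$. When $R$ is Gorenstein, a torsionfree module $M$ with rank is rigid if and only if $M\otimes_RM^*$ is torsionfree \cite[Proposition 5.1]{HIW}. Moreover, to prove that $M$ is free when $M\otimes_RM^*$ is torsionfree, one may assume that $M$ is torsionfree \cite[2.4]{HIW}.

\subsection{Fractional ideals}
\label{ss:frac}
A \emph{fractional ideal} is a finitely generated submodule of $K$ containing a unit of $K$; it is isomorphic to a regular ideal. Colons are taken in $K$, and we identify $I^*$ with $I^{-1}=R:I$.

Suppose that $I$ is not principal. Then $R$ is Cohen--Macaulay and the trace ideal $\fc=II^{-1}$ lies in $\fm$. Also $I^{-1}$ is not principal, since $I^{-1}:I^{-1}=R:\fc\supseteq R:\fm\ne R$. The module $I\otimes_RI^*$ is torsionfree exactly when its natural map onto $\fc$ is injective, and in that case
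\[
\nu_R(\fc)=\nu_R(I)\,\nu_R(I^*).
\]

The next criterion is standard; compare \cite{GL} and \cite[Corollary 5.7]{HIW}.

\begin{lemma}
\label{lem:two}
Let $E=R+Rt$ with $t\in K$, and let $N$ be a fractional ideal. Then $E\otimes_RN$ is torsionfree if and only if $N:E=E^{-1}N$.
\end{lemma}

\begin{proof}
The relations on $1,t$ are the pairs $(-tb,b)$ with $b\in E^{-1}$. So $E\otimes_RN$ is the quotient of $N\oplus N$ by the pairs $(-tn,n)$ with $n\in E^{-1}N$. The kernel of the natural map $N\oplus N\to K$ consists of the pairs $(-tn,n)$ with $n\in N:E$.
\end{proof}

\subsection{A source of examples}
As in \cite{CGI}, we take a finite field extension $k\subset L$ and a graded $k$-subalgebra $R\subset L[x]$ with $R_0=k$, $R_1\ne0$, and $R_n=L$ for $n\gg0$. Here $R_n\subseteq L$ is the space of coefficients in degree $n$, and similarly for graded submodules of $L[x,x^{-1}]$. Products and colons can be computed degree by degree.

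Each example is to be localized at the homogeneous maximal ideal $\fm$. This gives a one-dimensional local domain. Its multiplicity is $[L:k]$, because $L[x]$ is a finite birational extension of $R$ and $\fm L[x]=xL[x]$. Angle brackets denote $k$-linear span.

\begin{example}
\label{eg:12}
\emph{There is a domain with $e(R)=12$ and a reflexive ideal $I$ such that $\nu_R(I)=\nu_R(I^*)=3$ and $I\otimes_RI^*$ is torsionfree.}

Let $\theta=\sqrt[6]{2}$, let $\omega$ be a primitive cube root of unity, and take $k=\QQ$ and $L=\QQ(\theta,\omega)$, of degree $12$. Set
\begin{gather*}
U=\langle1,\ \theta,\ \theta^2+\theta^3\rangle,\qquad W=\langle1,\ \omega\theta,\ \omega^2\theta^2+\theta^3\rangle,\qquad V=UW,\\
R=k+Vx+x^2L[x],\qquad I=U+xL[x],\qquad J=W+xL[x].
\end{gather*}

\emph{Step 1: $\dim V=9$.} Suppose $u_0+u_1\omega\theta+u_2(\omega^2\theta^2+\theta^3)=0$ with $u_i\in U$. Expanding in the basis $1,\omega$ over $\QQ(\theta)$ gives $u_1=\theta u_2$ and $u_0=(\theta^2-\theta^3)u_2$. The first equation forces $u_2\in\QQ$, and then the second forces $u_2=0$. So all $u_i$ vanish.

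\emph{Step 2: the orthogonal of $V$.} Let $Z=V^\perp$ for the trace form, so that $\dim Z=3$. An embedding $L\to\CC$ sends $(\theta,\omega\theta,\omega^2\theta)$ to an ordering $(\alpha,\beta,\gamma)$ of the roots of $T^3-\sqrt2$ or of $T^3+\sqrt2$. This identifies $L\otimes\CC$ with the functions on these twelve orderings.

Put $p_\alpha=(1,\alpha,\alpha^2+\alpha^3)\in\CC^3$. Each of the two triples of roots gives a basis of $\CC^3$, by Vandermonde. The six tensors $p_\alpha\otimes p_\alpha$ are linearly independent, because the six products of pairs of generators of $U$ form a basis of $\QQ(\theta)$.

The spaces $U\otimes\CC$ and $W\otimes\CC$ consist of the functions $\ell(p_\alpha)$ and $\ell(p_\beta)$, respectively, with $\ell$ a linear form on $\CC^3$. Let $c=\pm\det(p_\alpha,p_\beta,p_\gamma)^{-1}$, with the sign of $\alpha^3$. Then
\[
\sum c\;p_\alpha\otimes p_\beta\otimes p_\gamma=0,
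\]
since the two triples contribute the standard alternating tensor with opposite signs. Hence $Z\otimes\CC$ consists of the functions $c\,\ell(p_\gamma)$. Permuting $\alpha,\beta,\gamma$ in Step 1 now gives $\dim UZ=\dim WZ=9$.

\emph{Step 3: duals and generators.} The space $\{b\in L\mid bU\subseteq V\}=(UZ)^\perp$ is three-dimensional, so it equals $W$. Thus $I^{-1}=xJ$. Symmetrically $J^{-1}=xI$, so $I$ is reflexive. If $0\ne b\in(UV)^\perp$, then $bU=Z$, and $UZ=bU^2$ has dimension at most $6$, which is false. So $UV=L$, and likewise $WV=L$. Therefore $U$ generates $I$ and $W$ generates $J$.

\emph{Step 4: $I\otimes_RJ$ is torsionfree.} In degree zero it maps injectively to $L$, by Step 1. Since $x\in R$ and $W$ generates $J$, one has $(I\otimes_RJ)_n=x^{n-1}(I\otimes_RJ)_1$ for $n\ge1$, and this space maps onto $L$. So it suffices to show that $\dim(I\otimes_RJ)_1\le12$.

This space is the quotient of $(U\otimes_kL)\oplus(L\otimes_kW)$ by the relations $u\otimes vw=uv\otimes w$, for $v\in V$. Through the trace form, its dual is the space of pairs of linear maps $\phi\colon U\to L$ and $\psi\colon W\to L$ such that
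\[
g(u,w):=\phi(u)w-u\psi(w)\in Z\qquad\text{for all }u\in U,\ w\in W.
\]
We claim that $g=0$. Granting this, the pair is determined by $\phi(1)\in L$, as required.

Over $\CC$, the map $g$ is the transpose of a linear map $G\colon\CC^3\to\CC^3\otimes\CC^3$, and the value of $g(u,w)$ at $(\alpha,\beta,\gamma)$ is $c\,(u\otimes w)(Gp_\gamma)$. By the formula for $g$, this value is zero when $u(p_\alpha)=w(p_\beta)=0$. Hence
\[
Gp_\gamma\in p_\alpha\otimes\CC^3+\CC^3\otimes p_\beta.
\]
The same holds with $\alpha$ and $\beta$ exchanged, so $Gp_\gamma$ is a combination of $p_\alpha\otimes p_\alpha$ and $p_\beta\otimes p_\beta$. Thus the image of $G$ lies in the span of the tensors $p_\alpha\otimes p_\alpha$ from either triple. These two spans meet in zero, so $G=0$.
\end{example}

\begin{example}
\label{eg:24}
\emph{There is a domain with a reflexive ideal $I$ such that $\nu_R(I)=2$, $\nu_R(I^*)=4$, and $I\otimes_RI^*$ is torsionfree.}

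Let $L$ be generated over $\QQ$ by the algebraically independent coordinates of $40$ points in affine $5$-space. Let $k$ be the fixed field of a cyclic permutation of the points, and $(t,w_1,\dots,w_4)$ the first point. Then $[L:k]=40$, and a polynomial over $k$ that vanishes at the first point vanishes at all forty.

Let $P_{a,b}\subset k[T,X_1,\dots,X_4]$ be the space of polynomials of degree at most $a$ in $T$ and homogeneous of degree $b$ in the $X_j$. Let $V_{a,b}\subseteq L$ be its image under evaluation at the first point. Both $P_{3,2}$ and $P_{1,3}$ have dimension $40$. As the points are generic, both map bijectively onto $L$. In particular, evaluation is injective on $P_{a,b}$ for $a\le3$ and $b\le2$. Set
\[
R=k+V_{1,1}x+V_{2,2}x^2+x^3L[x]\qquad\text{and}\qquad I=R+Rt.
\]
The facts just noted give
\begin{align*}
I&=V_{1,0}+V_{2,1}x+x^2L[x],\\
J:=I^{-1}&=V_{0,1}x+V_{1,2}x^2+x^3L[x]=(w_1x,\dots,w_4x),\\
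J:I&=V_{0,2}x^2+x^3L[x]=J^2.
\end{align*}
So $I\otimes_RJ$ is torsionfree, by Lemma~\ref{lem:two}.

It remains to show that $J^{-1}=I$, which is clear outside degrees $0$ and $1$. Let $bx^n\in J^{-1}$ with $n\in\{0,1\}$, and write $bw_j=g_j(t,w)$ with $g_j\in P_{n+1,n+1}$. The polynomials $X_ig_j-X_jg_i$ vanish at the forty points. It suffices to show that they are zero, for then $g_j=X_jh$ with $h\in P_{n+1,n}$, and $b\in V_{n+1,n}$. For $n=0$ this follows from injectivity on $P_{1,2}$.

For $n=1$ we have linear conditions on $g=(g_1,\dots,g_4)$. By semicontinuity, it is enough to find one set of at most forty points at which they force all $X_ig_j-X_jg_i$ to be zero. In each of the hyperplanes $T=0,1,2$ take the thirteen points
\[
e_i,\qquad e_i+e_j\ (i<j),\qquad(1,1,1,0),\qquad(1,1,0,1),\qquad(1,0,1,-1),
\]
where $e_1,\dots,e_4$ is the standard basis. On one such hyperplane, $g$ is a quadratic map with $g(p)$ proportional to $p$ at these points. After subtracting a linear form times $(X_1,\dots,X_4)$, the first ten points give $g_i=X_i\sum_{j\ne i}c_{ij}X_j$ with $c_{ij}=c_{ji}$. The next two show that all $c_{ij}$ other than $c_{34}$ have a common value $c$. The last gives $0=c-c_{34}=c+c_{34}$, so $g=0$. Thus $X_ig_j-X_jg_i$ vanishes on three hyperplanes. Having degree at most two in $T$, it is zero.
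\end{example}

\begin{example}
\label{eg:8}
\emph{There is a domain with $e(R)=8$ and an ideal $I$ such that $\nu_R(I)=3$, $\nu_R(I^*)=2$, and $I\otimes_RI^*$ is torsionfree.}

Take $k=\QQ$ and $L=\QQ(t)$ with $t^8=2t^5+4t^2+2$, an Eisenstein equation. Set
\begin{gather*}
U=\langle1,\ t+t^4,\ t^5\rangle,\qquad V=U\oplus tU=\langle1,t,t^2,t^4,t^5,t^6\rangle,\\
R=k+Vx+x^2L[x],\qquad I=U+xL[x],\qquad E=R+Rt=\langle1,t\rangle+xL[x].
\end{gather*}
As $UV=L$, the space $U$ generates $I$. Modulo $V$ one has $t^8\equiv0$, $t^9\equiv4t^3$, $t^{10}\equiv2t^7$ and $t^{11}\equiv2t^3$. For $b=\sum b_it^i\in V$ this gives
\[
bt^5\equiv(4b_4+2b_6)t^3+(b_2+2b_5)t^7,\qquad b(t+t^4)\equiv(b_2+4b_5)t^3+3b_6t^7.
\]
So $bU\subseteq V$ only for $b\in\langle1,t\rangle$, and $I^{-1}=xE$. Next, $E^{-1}=U'x+x^2L[x]$ with $U'=\langle1,t,t^4,t^5\rangle$. The space $U'U$ contains $V$, $t^9$ and $t^{10}$, so it equals $L$. Since $U\cap tU=0$, we get $E^{-1}I=xL[x]=I:E$, and Lemma~\ref{lem:two} applies.
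\end{example}

\section{Local rings of small multiplicity}
\label{sec:small}

We start with two-generated ideals. Dividing by a regular minimal generator puts such an ideal in the form $R+Rt$. The inequality $\nu_R(J)\ge3$ below is \cite[Proposition 3.1]{HIW}; the improvement to $4$ is what raises the multiplicity bound.

\begin{proposition}
\label{prp:koszul}
Let $I=R+Rt$ be a nonprincipal fractional ideal with $I\otimes_RI^*$ torsionfree, and set $J=I^{-1}\subseteq\fm$. Then
\begin{equation}
\label{eq:conormal}
\lambda(J/J^2)<\lambda(R/J).
\end{equation}
Moreover $\nu_R(J)\ge3$, and $\nu_R(J)\ge4$ if $I$ is reflexive.
\end{proposition}

\begin{proof}
Multiplication by $t$ defines a map $J\to R/J$. Its kernel is $J:I$, which equals $J^2$ by Lemma~\ref{lem:two}. Its image is $IJ/J\subseteq\fm/J$. This proves \eqref{eq:conormal}.

Set $B=R/J$, and let $H_i$ be the Koszul homology on $n\ge2$ generators of $J$. There is an exact sequence $H_1\to B^n\to J/J^2\to0$, so \eqref{eq:conormal} gives
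\[
\lambda(H_1)>(n-1)\lambda(B).
\]
On the other hand $H_0=B$ and $H_n=0$, and $\sum(-1)^i\lambda(H_i)=0$ because $n>\dim R$ \cite[Theorem 4.7.6]{BH}. If $n=2$, then $\lambda(H_1)=\lambda(B)$, a contradiction. If $n=3$ and $I$ is reflexive, then \cite[Theorem 1.6.16]{BH} gives the first of the isomorphisms
\[
H_2\cong\Ext^1_R(B,R)\cong(R:J)/R=(R+Rt)/R\cong B.
\]
So $\lambda(H_1)=2\lambda(B)$, again a contradiction.
\end{proof}

The next inequality appears in the proof of \cite[Theorem 3.8]{HIW}, and goes back to \cite{GTTT}. We include the argument to show that reflexivity is not needed.

\begin{lemma}
\label{lem:HIW}
Let $I$ be a nonprincipal fractional ideal with $I\otimes_RI^*$ torsionfree. With $\nu=\nu_R(I)$ and $\xi=\nu_R(I^*)$, one has $e(R)\ge\xi(\nu+1)$.
\end{lemma}

\begin{proof}
Let $u\in K^\nu$ list generators of $I$, and let $\fc=II^{-1}$. Since $Ku\cap R^\nu=I^{-1}u\subseteq\fc^{\oplus\nu}$, the module $\fc^{\oplus\nu}/I^{-1}u$ is torsionfree of rank $\nu-1$. Counting generators with \ref{ss:frac} gives $\nu^2\xi\le\xi+(\nu-1)e(R)$.
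\end{proof}

\begin{theorem}
\label{thm:general}
Let $I$ be a nonprincipal regular ideal with $I\otimes_RI^*$ torsionfree. Then $e(R)\ge8$. If $I$ is reflexive, then $\nu_R(I)\,\nu_R(I^*)\ge8$ and $e(R)\ge12$.
\end{theorem}

\begin{proof}
In the notation of Lemma~\ref{lem:HIW}, one has $\nu,\xi\ge2$ by \ref{ss:frac}, and $(\nu,\xi)\ne(2,2)$ by Proposition~\ref{prp:koszul}. Thus $e(R)\ge\xi(\nu+1)\ge8$.

If $I$ is reflexive, we may exchange $I$ and $I^*$, and so assume $\nu\le\xi$. By Proposition~\ref{prp:koszul}, either $\nu=2$ and $\xi\ge4$, or $\nu,\xi\ge3$. In both cases $\nu\xi\ge8$ and $\xi(\nu+1)\ge12$.
\end{proof}

Examples~\ref{eg:8}, \ref{eg:24} and \ref{eg:12} attain the three bounds, in that order. For analytically irreducible domains whose normalization has the same residue field, the bound $e(R)\ge8$ is due to Herzinger \cite{Herzinger}.

\section{Gorenstein rings}
\label{sec:gor}

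Over a Gorenstein ring, rigidity lets us run the count in Lemma~\ref{lem:HIW} for $I$ and $I^*$ simultaneously, with matrices in place of vectors.

\begin{theorem}
\label{thm:gor}
Let $R$ be Gorenstein and $I$ a nonprincipal rigid regular ideal. With $\nu=\nu_R(I)$ and $\xi=\nu_R(I^*)$, one has
\[
e(R)\ge\max\{\nu\xi,\ \edim R\}+\nu+\xi+1.
\]
\end{theorem}

\begin{proof}
Set $J=I^{-1}$ and $\fc=IJ$. Let $u$ be a row of $\nu$ generators of $I$, and $w$ a column of $\xi$ generators of $J$. Let $\Omega$ be the kernel of $u\colon R^\nu\to I$. Consider the restriction map
\[
\pi\colon\Hom_R(R^\nu,R^\xi)\lra\Hom_R(\Omega,K^\xi/Kw).
\]
Its image is torsionfree of rank $(\nu-1)(\xi-1)$.

We determine its kernel $T$. A matrix $\Psi\in T$ maps $\Omega$ into $Kw\cap R^\xi$, which is $Iw$ because $I$ is reflexive. As $\Ext^1_R(I,I)=0$, the map $\Omega\to Iw\cong I$ extends to $R^\nu$. So there is a row $a$ with entries in $I$ such that $\Psi-wa$ vanishes on $\Omega$. Each row of $\Psi-wa$ then defines a map $I\to R$, and hence $\Psi-wa=bu$ for a column $b$ with entries in $J$. Conversely, all matrices $wa+bu$ lie in $T$.

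Thus the matrices in $T$ have entries in $\fc$, and $T$ is a quotient of $I^{\oplus\nu}\oplus J^{\oplus\xi}$. The minimal generator $(a,b)=(u,-w)$ maps to zero, so $\nu_R(T)\le\nu^2+\xi^2-1$.

Let $\fa$ be whichever of $\fc$ and $\fm$ needs more generators, and set $n=\nu_R(\fa)$. By \ref{ss:frac}, $n=\max\{\nu\xi,\edim R\}$. The module of $\xi\times\nu$ matrices with entries in $\fa$ contains $T$, and its image under $\pi$ is again torsionfree of rank $(\nu-1)(\xi-1)$. Therefore
\[
\nu\xi n\le\nu^2+\xi^2-1+(\nu-1)(\xi-1)e(R).
\]
Rearranging, and using $n\ge\nu\xi$, we obtain
\begin{align*}
(\nu-1)(\xi-1)\bigl(e(R)-n\bigr)&\ge(\nu+\xi-1)\nu\xi-\nu^2-\xi^2+1\\
&=(\nu-1)(\xi-1)(\nu+\xi+1).
\end{align*}
Since $\nu,\xi\ge2$, the assertion follows.
\end{proof}

\begin{corollary}
\label{cor:gor}
In the situation of Theorem~\ref{thm:gor}, one has $e(R)\ge15$ and $e(R)\ge\edim R+7$. If $e(R)=15$, then $I$ or $I^*$ is two-generated.
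\end{corollary}

\begin{proof}
Theorem~\ref{thm:general} gives $\nu\xi\ge8$, and so $\nu+\xi\ge6$. If $\nu,\xi\ge3$, then $\nu\xi+\nu+\xi+1\ge16$.
\end{proof}

\section{Complete intersections of embedding dimension four}
\label{sec:four}

We follow the strategy of \cite[\S6]{HIW}, which is to bound the length of a conormal module from below. The bound comes from the Adams operation argument in Walker's work on total Betti numbers.

Let $Q$ be a regular local ring of dimension $d$ in which $2$ is invertible, and $F$ a bounded complex of finite free modules with homology of finite length. Then $F\otimes_QF=S^2F\oplus\Lambda^2F$, and
\[
\chi(S^2F)-\chi(\Lambda^2F)=2^d\chi(F),
\]
where $\chi$ is the alternating sum of the lengths of the homology modules; see \cite{Walker}, which builds on \cite{GS}. Applied to a resolution of a module $B$ of finite length, this yields
\begin{equation*}
\sum_i\lambda\bigl(\Tor^Q_i(B,B)\bigr)\ge2^d\lambda(B).\tag{$*$}
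\end{equation*}

\begin{theorem}
\label{thm:four}
Let $R$ be a complete intersection with $\edim R\le4$ and $\chr k\ne2$, and let $I$ be a rigid regular ideal. If $I$ is two-generated or $R/I$ is Gorenstein, then $I$ is principal.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. Suppose $I$ is not principal. If $R/I$ is Gorenstein, then $I^{-1}/R\cong\Ext^1_R(R/I,R)$ is cyclic, so $I^*$ is two-generated. Replacing $I$ by $I^*$ if necessary, we may assume $I=R+Rt$. Set $J=I^{-1}$ and $B=R/J$. The canonical module $I/R$ of $B$ is cyclic, so $B$ is Gorenstein.

Write $R=Q/(f_1,f_2,f_3)$ with $Q$ regular of dimension four, adding variables if needed, and write $B=Q/\fb$. Put $t_i=\lambda(\Tor_i^Q(B,B))$. The minimal resolution of $B$ is self-dual, so $\Tor^Q_i(B,B)\cong\Ext_Q^{4-i}(B,B)$. As $B$ is its own Matlis dual, it follows that $t_i=t_{4-i}$. Also $\sum(-1)^it_i=0$, since the alternating sum of the Betti numbers of $B$ is zero. Hence
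\[
\sum_it_i=2(t_1+t_3)=4t_1,
\]
and $(*)$ gives $\lambda(\fb/\fb^2)=t_1\ge4\lambda(B)$. Now $J/J^2$ is the quotient of the $B$-module $\fb/\fb^2$ by three elements. So $\lambda(J/J^2)\ge\lambda(B)$, contradicting \eqref{eq:conormal}.
\end{proof}

\begin{corollary}
\label{cor:ci}
If $R$ is a complete intersection with $e(R)\le15$ and $\chr k\ne2$, then every rigid regular ideal is principal.
\end{corollary}

\begin{proof}
A complete intersection of codimension $c$ has multiplicity at least $2^c$, so $\edim R\le4$. By Corollary~\ref{cor:gor}, a nonprincipal rigid regular ideal, or else its dual, would be two-generated. Theorem~\ref{thm:four} excludes this.
\end{proof}

\section{Rigid modules over complete intersections}
\label{sec:modules}

Say that a one-dimensional Cohen--Macaulay local ring \emph{has property} (F) if every rigid torsionfree module with rank is free. We show first that (F) ascends along distinguished polynomials. The argument is a relative form of the comparison of even and odd homology used for hypersurfaces in \cite{HW}.

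\begin{theorem}
\label{thm:ascent}
Let $S$ be a one-dimensional Cohen--Macaulay local ring, and $R=S[y]/(p)$ with $p$ distinguished. Let $M$ be a rigid torsionfree $R$-module with rank. Then $M$ is rigid over $S$, and is a direct summand of the $R$-module $R\otimes_SM$. In particular, if $S$ has property {\rm(F)}, so does $R$.
\end{theorem}

\begin{proof}
The ring $E=R\otimes_SR=S[u,v]/(p(u),p(v))$ is local. Set
\[
z=u-v\qquad\text{and}\qquad a=\frac{p(u)-p(v)}{u-v},
\]
so that $az=0$ in $E$. For an $E$-module $X$ put
\[
H^1(X)=\ker(a|_X)/zX\qquad\text{and}\qquad H^2(X)=\ker(z|_X)/aX.
\]
If $X$ has finite length, these two modules have the same length.

Let $F=R\otimes_SM=M[u]/p(u)M[u]$. Here $v$ acts as $y$ on $M$, and $R$ acts through $u$. The polynomials $z$ and $a$ are monic in $u$, so they act injectively on $M[u]$, and their product acts as $p(u)$. Hence $H^1(F)=H^2(F)=0$, and in the same way $H^1(E)=H^2(E)=0$. With $N=zF\cong F/aF$, and identifying $M$ with $F/zF$, we get exact sequences of $R$-modules
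\begin{gather}
0\lra N\lra F\lra M\lra0,\label{eq:first}\\
0\lra M\xrightarrow{\ a\ }F\xrightarrow{\ z\ }N\lra0.\label{eq:second}
\end{gather}

Set $C=\Hom_R(F,M)\cong\End_S(M)$. This is an $E$-module, with $u$ and $v$ acting as left and right composition with $y$. One has $\Hom_R(N,M)=\ker(a|_C)$ and $\End_R(M)=\ker(z|_C)$. Since $M$ is rigid, applying $\Hom_R(-,M)$ to \eqref{eq:first} shows that $H^1(C)=0$.

Next we use the rank $r$ of $M$. Since $\Hom_S(R,S)\cong R$, one has $\End_S(R)\cong E$ as $E$-modules. After inverting the regular elements of $S$, the module $M$ becomes isomorphic to $R^r$, and so $C$ becomes isomorphic to $E^{r^2}$. Thus there is an injection $E^{r^2}\to C$ whose cokernel $X$ has finite length. The long exact homology sequence gives $H^i(C)\cong H^i(X)$ for $i=1,2$. Therefore $H^2(C)=0$ as well.

This says that every endomorphism of $M$ extends along $a\colon M\to F$. So \eqref{eq:second} splits, and $M$ is a direct summand of $F$.

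Finally, let $W=\Ext^1_R(F,M)\cong\Ext^1_S(M,M)$. It has finite length, because $M$ has rank over $S$. Multiplication by $z$ on $W$ factors as
\[
W\lra\Ext^1_R(N,M)\lra W.
\]
The first map is injective by \eqref{eq:first} and the rigidity of $M$. The second is injective because \eqref{eq:second} splits. But $z$ lies in the maximal ideal of $E$, so it acts nilpotently on $W$. Hence $W=0$.

If $S$ has (F), then $M$ is free over $S$. So $F$ is free over $R$, and so is its direct summand $M$.
\end{proof}

The rings $R_0$ in Theorem~\ref{thm:modules} require a different argument, based on an estimate for centralizers. The equation in the next lemma is the one in Higman's criterion for relative projectivity \cite{Higman}.

\begin{lemma}
\label{lem:central}
Let $C$ be a finite-dimensional associative algebra over an algebraically closed field $k$, and let $y\in C$ satisfy $y^d=0$. The centralizer of $y$ has dimension at least $(\dim C)/d$. If equality holds, there is a $\psi\in C$ with
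\[
1=\sum_{i=0}^{d-1}y^i\psi y^{d-1-i}.
\]
\end{lemma}

\begin{proof}
Let $u$ and $v$ be left and right multiplication by $y$. For $t\in k^\times$ set $C_t=\ker(u-tv)$, so that $C_1$ is the centralizer. The dimension of $C_t$ takes its minimal value $\rho$ for all but finitely many $t$. Factor $T^d-1=\prod_{i=1}^d(T-\zeta_i)$, with $\zeta_1=1$, and choose $t$ such that $\dim C_{t\zeta_i}=\rho$ for every $i$. Since
\[
\prod_{i=1}^d(u-t\zeta_iv)=u^d-t^dv^d=0,
\]
we get $\dim C\le d\rho\le d\dim C_1$.

Suppose equality holds. The operator $u-Tv$ on $C\otimes_kk[T]_{(T-1)}$ then has the same rank at $T=1$ as it has generically. So $1\in C_1$ lifts to an element of its kernel. Specializing, we find that $C_t$ contains a unit of $C$ for all but finitely many $t$. The values of $t$ with this property form a subgroup of the infinite group $k^\times$, so every $t$ has it. Multiplication by such a unit gives $C_1\cong C_t$. Thus $\dim C_t=\rho$ for all $t$.

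The operator $a=\sum_iu^iv^{d-1-i}=\prod_{i\ge2}(u-\zeta_iv)$ therefore has a kernel of dimension at most $(d-1)\rho$, and rank at least $\rho$. Its image lies in $C_1$, so it equals $C_1$ and contains $1$.
\end{proof}

\begin{proposition}
\label{prp:monomial}
Let $k$ be a field and $A=k[y_1,\dots,y_c]/(y_1^{d_1},\dots,y_c^{d_c})$. For every $A$-module $N$ one has
\[
\lambda(A)\,\lambda(\End_A(N))\ge\lambda(N)^2,
\]
with equality only if $N$ is free.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. We induct on $c$, the case $c=0$ being clear. Write $A=A'[y]/(y^d)$. Then $\End_A(N)$ is the centralizer of $y$ in $C=\End_{A'}(N)$, so the inequality follows from Lemma~\ref{lem:central} and the induction hypothesis.

If equality holds, then $N$ is free over $A'$, and there is a $\psi\in C$ as in the lemma. Both $y$ and $\psi$ act on $V=k\otimes_{A'}N$, and an element $w\in V$ with $yw=0$ satisfies $w=y^{d-1}\psi w$. So $V$ is free over $k[y]/(y^d)$. Hence
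\[
\lambda(N)=\lambda(A')\dim V=\lambda(A)\,\nu_A(N),
\]
and $N$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
The ring $R$ is Gorenstein, so by the reductions in Section~\ref{sec:examples} we must show that it has (F). By Theorem~\ref{thm:ascent} we may assume $R=R_0$. Set $A=R/xR$, and let $M$ be rigid and torsionfree of rank $r$. Rigidity gives
\[
\End_A(M/xM)\cong\End_R(M)/x\End_R(M).
\]
As $\End_R(M)$ is torsionfree of rank $r^2$, this module has length $r^2\lambda(A)$, while $M/xM$ has length $r\lambda(A)$. By Proposition~\ref{prp:monomial}, $M/xM$ is free over $A$. Since $x$ is regular on $M$, the $R$-module $M$ is free.
\end{proof}

\begin{example}
Theorem~\ref{thm:modules} applies to the following rings.
\begin{enumerate}[\quad\rm(1)]
\item The rings $k[[x,y_1,\dots,y_c]]/(y_1^{d_1}-xg_1,\dots,y_c^{d_c}-xg_c)$, for arbitrary power series $g_i$ and positive integers $d_i$.
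\item The rings $k[[t^{a_0},\dots,t^{a_n}]]$ of free numerical semigroups. Freeness means that $d_ia_i$ lies in the semigroup generated by $a_0,\dots,a_{i-1}$ for each $i\ge1$, where $d_i=\gcd(a_0,\dots,a_{i-1})/\gcd(a_0,\dots,a_i)$. One takes $R_0=k[[t^{a_0}]]$ and $p_i=y^{d_i}-t^{d_ia_i}$. By \cite{Herzog}, every symmetric numerical semigroup with three generators is free, for a suitable order of the generators.
\end{enumerate}
\end{example}

\end{document}
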